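# Locally minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local-to-global theorem for every excluded minor. Suppose that the binary cycle space of a graph is generated by cycles of length at most $r$, and that its balls of radius $c(t)\,r$ have no $K_t$ minor. Such a graph may have arbitrarily large complete minors. We show that it nevertheless has a tree-decomposition, along sets of diameter $O_t(r)$, whose parts exclude a fixed minor and in which every ball of radius $r$ lies in a part. Each part either has bounded diameter or is essentially a plane graph with a single vortex.

It follows that these graphs have chromatic number bounded in terms of $t$ alone, and that they exclude a fat minor. In particular, one sufficiently large minor-free ball in a Cayley graph forces a finitely presented group to be virtually planar.

## §1. Introduction

Excluding a minor is a strong but fragile property. It is strong because it brings with it the structure theorem of Robertson and Seymour [RS03]. It is fragile because crossings scattered over a planar grid destroy it, however far apart they lie. In this paper we ask what remains of the structure when the minor is excluded only from balls.

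Following Abrishami, Knappe and Kobler [AKK25], call a graph *$\rho$-locally $K_t$-minor-free* if none of its balls of radius $\rho/2$ has a $K_t$ minor. On its own this says little, since all graphs of large girth qualify. What is missing is a form of simple connectivity. We call a graph *$r$-generated* if its binary cycle space is generated by its cycles of length at most $r$. The $r$-local cover $G_r$ of any graph $G$ is $r$-generated [DJKK22, Lemma 4.6], and it is through this property that [AKK25] passes from chordal balls to a chordal cover. That paper asks which other graph classes pass from the balls to the cover. Our main result describes what happens for an arbitrary excluded minor.

**Theorem 1.** *For every $t$ there is an integer $k$ such that the following holds for all integers $r\ge3$. Let $G$ be a connected, locally finite (possibly infinite) graph that is $r$-generated and $kr$-locally $K_t$-minor-free. Then $G$ has a tree-decomposition in which*

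1. *no part has a $K_k$ minor;*
2. *every ball of radius $r$ is contained in some part;*
3. *every adhesion set has diameter at most $kr$ in $G$.*

*Moreover, if a part has diameter greater than $kr$, then each of its finite connected subgraphs arises from a single plane graph with one vortex of width at most $k$ by taking clique-sums with bounded pieces and passing to minors.*

Here a *bounded piece* is a graph that becomes a minor of a $kr/2$-ball of $G$ after deleting at most $k$ vertices. The next subsections discuss the shape of this statement and its consequences.

### 1.1. When the degree of locality grows

Conditions 1 and 2 imply that $G$ is $2r$-locally $K_k$-minor-free. Up to the values of the constants, Theorem 1 therefore characterizes the locally minor-free graphs among the $r$-generated ones. It does so at every larger scale too, since $k$ does not depend on $r$ and an $r$-generated graph is $r'$-generated for all $r'\ge r$.

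The decomposition is needed at every scale. For large $n$, take the square grid $\mathbb Z^2$ and add both diagonals to each face whose lower left corner lies in $(n\mathbb Z)^2$. This graph is $4$-generated. A ball of radius $n/3$ contains at most one crossing, so it has no $K_6$ minor. Yet the crossings can be used to route every finite complete minor. So the literal analogue of the theorem for chordal graphs fails for $t\ge6$, even with a larger excluded minor in the conclusion.

### 1.2. Local covers

Let $G$ be connected, locally finite and $kr$-locally $K_t$-minor-free. Suppose that no induced cycle of $G$ has its length in $(r,kr]$. Splitting cycles along chords shows that $G_r=G_{kr}$, and this cover has the same $kr/2$-balls as $G$ [DJKK22, §4]. Hence Theorem 1 describes $G_r$, whether or not $G$ itself is $r$-generated.

### 1.3. Colorings

Graphs of large girth show that locally minor-free graphs can have arbitrarily large chromatic number. This cannot happen when short cycles generate the cycle space.

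**Theorem 2.** *The vertices of every graph as in Theorem 1 can be partitioned into four sets, each inducing a graph with no $K_k$ minor. In particular, its chromatic number is bounded by a function of $t$ alone.*

### 1.4. Large-scale geometry & groups

A *$\rho$-fat $K_n$ minor* [GP23] consists of connected sets $B_1,\dots,B_n$ and $B_i$–$B_j$ paths $P_{ij}$ for $i<j$. Any two of these must have distance at least $\rho$, except that $P_{ij}$ meets $B_i$ and $B_j$. The next theorem turns a condition at one scale into a condition at all larger scales, as Gromov's Cartan–Hadamard theorem [Gro87] does for hyperbolicity.

**Theorem 3.** *No graph as in Theorem 1 has a $3kr$-fat $K_k$ minor. Consequently, if a group has a finite presentation with relators of length at most $r$, and the ball of radius $kr/2$ in the corresponding Cayley graph has no $K_t$ minor, then some subgroup of finite index has a planar Cayley graph.*

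Thomassen [Tho92] proved that a locally finite, one-ended, vertex-transitive graph is planar or has an infinite complete minor. In the following setting, one ball already decides between these alternatives.

**Theorem 4.** *Every graph as in Theorem 1 that is one-ended, vertex-transitive and $4$-connected is planar.*

### 1.5. Earlier work

Local-to-global theorems were known for particular classes. Besides chordal graphs [AKK25], these include Carmesin's results on graphs without bounded subdivisions of wheels [Car23] and on locally planar embeddings [Car20]. For quasi-transitive graphs, Esperet, Giocanti and Legrand-Duchesne [EGL24] and MacManus [Mac24, Mac26] derive planar structure from minor exclusion, but their hypotheses concern the whole graph. We know of no earlier structure theorem that excludes an arbitrary minor from balls only.

The proof borrows several ideas. Section 2 uses layering partitions [CD00] to obtain a decomposition similar to the coarse block decompositions of [AG26, BBCPP26]. It then performs a reduction in the style of Grohe's quasi-4-connected components [Gro16]. Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [LPPS22] showed that highly unbreakable minor-free graphs are almost rigid; Lemma 4.5 is a rigidity statement in the same spirit. Plane graphs with one vortex also appear in the theorem of Diestel and Thomas [DT99] on excluding a countable clique.

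### 1.6. How this paper is organized

Section 2 reduces Theorem 1 to *sheets*, graphs in which no small ball separates two large sets. Section 3 collects combinatorial tools. In Section 4 we apply the structure theorem to the balls of a sheet to obtain *charts*, and we show that different charts agree away from their defects. Section 5 glues the charts together. The short cycles force the resulting surface to be planar and to have only one vortex. Theorems 2, 3 and 4 are proved in Section 6.

### 1.7. Notation & conventions

Graphs are simple. We write $N(X)$ for the neighborhood of a vertex set $X$, $\partial X$ for its edge boundary, and $N^\rho[X]$ for the set of vertices at distance at most $\rho$ from $X$. Diameters of subgraphs are measured in the ambient metric. Edge sets are added modulo $2$, and $\langle F,F'\rangle:=|F\cap F'|\bmod 2$. A vertex set *covers* an edge set if it contains an end of each of its edges.

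A *plane graph with one vortex of width $w$* is a union $G_0\cup G_1$ with the following properties. The graph $G_0$ is plane, and the common vertices $v_1,\dots,v_n$ occur in this order on one of its faces. The graph $G_1$ has a path-decomposition of width $w$ whose $i$-th bag contains $v_i$. The complete minors of such graphs have order bounded in terms of $w$ [DT99, JW13].

Throughout, $t\ge5$ and $r\ge3$ are fixed. We use five integer scales
$$a\ll b\ll q\ll s\ll R .$$
Here $a\ge r$ is an absolute constant multiple of $r$. Each later scale is the previous one times a sufficiently large constant depending only on $t$. Constants hidden in $O(\cdot)$ depend on $t$ but never on these ratios.

## §2. Reduction to sheets

In this section we derive Theorem 1 from a theorem about sheets.

Let $H$ be a connected graph, $d$ a metric on $V(H)$ with finite balls, and $\Omega\subseteq V(H)$. All distances in $H$ refer to $d$. A cycle is *short* if its diameter is at most $a$. We call $(H,d,\Omega)$ a *sheet* if it satisfies the following.

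- **(S1)** Adjacent vertices have distance at most $a$, the short cycles generate the cycle space, and any two vertices $x,y$ are joined by a path in $N^{d(x,y)+a}[x]$.
- **(S2)** For $v\in\Omega$ and $a\le\sigma\le s$, there are vertices outside $N^{14\sigma}[v]$, and they all lie in one component of $H-N^\sigma[v]$.
- **(S3)** Every finite non-empty $X\subseteq\Omega$ has at least three neighbors, and at least four unless $|X|=1$.
- **(S4)** No subgraph of diameter at most $2R$ has a $K_t$ minor.

**Theorem 2.1.** *Every sheet has a set of vertices, called regular, that is invariant under the automorphisms of $(H,d,\Omega)$ and has the following properties.*

1. *If $N^{2R}[v]\subseteq\Omega$, then the irregular vertices in $N^{R/3}[v]$ lie in $O(1)$ balls of radius $O(s)$.*
2. *Every finite connected subgraph on regular vertices is a minor of a graph obtained from a plane graph with one vortex of width $O(1)$ by clique-sums. Each further summand consists of a subgraph of $H$ of diameter $O(a)$ and $O(1)$ more vertices.*

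*In particular, the complete minors of the graph induced by the regular vertices have order $O(1)$.*

We prove Theorem 2.1 in Section 5.

### 2.1. Background: Cuts & short cycles

An edge set that meets all cycles of a generating set evenly is a cut. This has the following well-known consequence; compare [Tim07].

**Lemma 2.2.** *Assume (S1). If $Y$ and $V(H)\setminus Y$ are both connected, then $N(Y)$ lies in one component of $H[N^a[Y]\setminus Y]$.*

*Proof.* Let $X$ be a component that meets $N(Y)$, and let $F$ be the set of $X$–$Y$ edges. A short cycle that meets $F$ lies in $N^a[Y]$, so it meets $\partial X$ only in $F$. Hence $F$ is a non-empty cut. It has no edge inside $Y$ or inside the complement of $Y$, so $F=\partial Y$. ∎

**Lemma 2.3.** *Assume (S1) and (S2), and put $\eta_m:=200\cdot61^m$. Let $S$ be contained in $m$ balls of radius $\sigma$, where $a\le\sigma\le s/\eta_m$, and suppose that $N^{\rho+\eta_m\sigma}[v]\subseteq\Omega$. Then any two connected subgraphs of diameter greater than $\eta_m\sigma$ that meet $N^\rho[v]$ are joined by a path in $N^{\rho+\eta_m\sigma}[v]\setminus S$.*

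*Proof.* Let $\tau$ denote the common radius of the balls. As long as two centers are within distance $60\tau$, drop one of them and multiply $\tau$ by $61$. We end with balls $N^\tau[v_i]$ that contain $S$, where $\tau\le61^m\sigma$ and the centers are more than $60\tau$ apart. Our path will stay in $N^{\rho+115\tau}[v]$, so we may ignore centers outside $\Omega$.

By (S1) there is a connected set $S_i$ with $N^\tau[v_i]\subseteq S_i\subseteq N^{2\tau}[v_i]$. By (S2), one component of $H-S_i$ contains everything outside $N^{28\tau}[v_i]$. Its complement $Y_i$ is connected too.

Each of the two given subgraphs has a vertex in $N^{\rho+57\tau}[v]$ outside all the $Y_i$. By (S1), these two vertices are joined through $v$ by a walk in $N^{\rho+58\tau}[v]$. For each $i$ in turn, use Lemma 2.2 to reroute this walk around $Y_i$ within $N^{29\tau}[v_i]$. This creates no visit to any other $Y_j$. ∎

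### 2.2. Decomposing a graph into sheets

Let $G$ be as in Theorem 1, where we take $kr\ge30R$. Fix a root $o$, and call $h(x):=d_G(o,x)$ the *height* of $x$. A *branch* of level $n$ is a component $C$ of the subgraph induced by the vertices of height at least $n$; we write $h(C):=n$. Its *neck* $\nu(C)$ is the set of its vertices of height $n$. Any two branches are nested or disjoint, and $G-C$ is connected or empty.

Put $\omega(C):=2r+\operatorname{diam}\nu(C)$, and call $C$ *thin* if $\omega(C)\le10s$. The thin branches form a tree under inclusion, with root $G$. For thin $C$ let
$$V_C:=C\setminus\bigcup\{\,C'\setminus\nu(C') : C'\subsetneq C\text{ thin}\,\}.$$
These sets form a tree-decomposition of $G$ whose adhesion sets are necks of thin branches.

**Lemma 2.4.** *For every thin branch $C_0$ there are a graph $G'\supseteq G[N^r[V_{C_0}]]$ and a sheet $(H,d,\Omega)$ with the following properties.*

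1. *$V(H)\subseteq V(G')$ and $G'[V(H)]\subseteq H$. The metric $d$ is that of $G'$, and it agrees with $d_G$ on $V_{C_0}$.*
2. *For every component $Y$ of $G'-V(H)$, the set $N(Y)$ is a clique of size at most $3$ in $H$, and $Y\cup N(Y)$ has diameter at most $a$.*
3. *Every subgraph of $G'$ or $H$ of diameter at most $2R$ is a minor of a subgraph of $G$ of diameter at most $3R$.*
4. *If $x\in V_{C_0}$ has height at least $h(C_0)+4R$, then $\Omega$ contains all vertices of $H$ within distance $3R$ of $x$.*

*Proof.* **Step 1: contracting.** A branch $C$ is *buried by* a thin branch $C'\subsetneq C_0$ if $C\subseteq C'$ and $h(C)\ge h(C')+\omega(C')$. Let $G'$ arise from $G$ by contracting each maximal buried branch to one vertex, whose height is the level of that branch. The heights of adjacent vertices still differ by at most $1$, and every vertex has a descending path to $o$. The graph $G'$ is locally finite and $r$-generated. It contains $G[N^r[V_{C_0}]]$ because $\omega\ge2r$. We use two observations.

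(a) A vertex of $G'$ that comes from a thin $C'\subsetneq C_0$ has height at most $h(C')+\omega(C')$.

(b) If a geodesic of $G'$ contains a contracted vertex buried by $C'$, then one of its ends comes from $C'\setminus\nu(C')$.

The first is immediate. If the second failed, the geodesic would have a subpath of length at least $2\omega(C')$ between two vertices of $\nu(C')$, which is too long.

By (b), the metrics of $G'$ and $G$ agree on $V_{C_0}\cup V(G-C_0)$. By (a), every vertex of $G'$ descends to this set in at most $10s$ steps. By Lemma 2.2, the neck of a contracted branch is connected within the first $r$ levels of that branch. Using these connected sets as branch sets, we see that every subgraph of $G'$ of diameter $\rho$ is a minor of a subgraph of $G$ of diameter $\rho+O(s)$.

Let $\Omega'$ be the set of vertices of $G'$ that come from $C_0$ and have height at least $h(C_0)+15s$. We verify (S2) for $G'$ and $\Omega'$, with $r$ in place of $a$. Let $v\in\Omega'$, let $\sigma$ be an integer with $r\le\sigma\le s$, and put $S:=N^\sigma[v]$. Then $o\notin N^{14\sigma}[v]$. Suppose that $S$ separates a vertex $x$ from $o$. A descending path from $x$ meets $S$, so
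$$d(x,v)\le h(x)-h(v)+2\sigma. \tag{1}$$
It therefore suffices to show that $h(x)\le n+10\sigma$, where $n:=h(v)+\sigma+1$.

Assume that $h(x)>n$, and let $C\subsetneq C_0$ be the branch of level $n$ from which $x$ comes. It is not buried, and its image avoids $S$. So $S$ separates $\nu(C)$ from $o$, and by (1) any two vertices of $\nu(C)$ have distance at most $8\sigma$ in $G'$. If no geodesic between two of them contains a contracted vertex, then $\omega(C)\le10\sigma$. Hence $C$ is thin, and (a) gives $h(x)\le n+10\sigma$. Otherwise such a geodesic contains a vertex $z$ buried by some $C'$. Then $C\subseteq C'$ by (b), and (a) gives $h(x)\le h(z)\le n+4\sigma$.

**Step 2: removing small separations.** Let $\Omega''$ consist of the vertices in $\Omega'$ of height at least $h(C_0)+16s$. Every connected $Y\subseteq\Omega''$ with $|N(Y)|\le3$ has diameter at most $\eta_3r$. Indeed, otherwise Lemma 2.3 would join $Y$, avoiding $N(Y)$, to a descending path that starts just below a lowest vertex of $Y$.

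Start with $H=G'$, and keep the metric of $G'$ throughout. Call a finite non-empty set $X\subseteq V(H)\cap\Omega''$ *reducible* if $|N_H(X)|\le3$ and $H[X\cup N_H(X)]$ has a complete minor rooted at $N_H(X)$. Repeatedly choose a reducible set with a vertex as low as possible, delete it, and make its neighborhood a clique.

At all times, the neighborhood of each component $Y$ of $G'-V(H)$ is a clique of size at most $3$ in $H$, so $Y$ has diameter at most $\eta_3r$. Also, $H$ is a minor of $G'$ in which the branch set of a vertex $x$ consists of $x$ and deleted vertices. So this branch set lies within distance $O(r)$ of $x$. Each ball changes only finitely often. The process thus has a limit $H$ with the same properties and without reducible sets. Put $\Omega:=V(H)\cap\Omega''$. Statements 1–4 and (S4) now hold.

Map each component of $G'-V(H)$ to one of its neighbors. This turns walks of $G'$ into walks of $H$ and moves each vertex by $O(r)$. Every cycle of $H$ differs from the image of a closed walk of $G'$ by closed walks of diameter $O(r)$. This gives (S1). Property (S2) is inherited from $G'$, since the vertices of $H$ on a path of $G'$ form a path of $H$.

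It remains to check (S3). If $X$ has at most two neighbors, then its components are reducible. If $X$ has exactly three, then $J:=H[X\cup N(X)]$ has no $K_3$ minor rooted at $N(X)$. By the characterization of rooted triangles [WL10], there is then a vertex $z$ such that each component of $J-z$ contains at most one root. The vertices of $X$ in such a component form a set with at most two neighbors, so there are none. Hence $X=\{z\}$. ∎

### 2.3. Proof of the main theorem

*Proof of Theorem 1, assuming Theorem 2.1.* Fix a thin branch $C_0$, write $V:=V_{C_0}$, and take $G'$ and $H$ from Lemma 2.4. Let $Z=Z(C_0)$ be the set of vertices in $V$ within distance $2a$ of an irregular vertex of $H$.

Every vertex of $N^r[V\setminus Z]$ is regular or lies in a component $Y$ of $G'-V(H)$ whose neighbors are all regular. So $G[N^r[V\setminus Z]]$ is a subgraph of a clique-sum of the graph on the regular vertices with bounded pieces on the sets $Y\cup N(Y)$. By Theorem 2.1, for $k$ large enough, it has the structure in the last sentence of Theorem 1 and no $K_k$ minor.

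Split $Z$ into *clusters*, the classes of the transitive closure of being at distance at most $20s$. Suppose that a cluster has a vertex $x$ of height at least $h(C_0)+4R$. By Lemma 2.4 and Theorem 2.1, the set $Z\cap N^{R/4}[x]$ lies in $O(1)$ balls of radius $O(s)$. As $R\gg s$, this cluster has diameter $O(s)$. Every other cluster lies within distance $4R$ of $\nu(C_0)$. So all clusters have diameter at most $9R$.

Decompose $G[V]$ along a star. The central bag is $V\setminus Z$, and each cluster $Z'$ gives a leaf bag $V\cap N^{10s}[Z']$. The leaf bags are disjoint, and every subset of $V$ of diameter at most $10s$ lies in some bag. This applies to all edges and to all necks of thin branches in $V$. Hence the stars for all thin branches combine to a tree-decomposition $\mathcal D$ of $G$, whose adhesion sets have diameter at most $10R$.

Finally, replace each bag $X$ of $\mathcal D$ by $N^r[X]$. This is again a tree-decomposition, because the bags that meet a given ball form a subtree. Each new adhesion set lies within distance $r$ of the old one, and every ball of radius $r$ lies in a part. The parts that come from leaf bags have diameter at most $11R$, so they have no $K_t$ minor. ∎

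## §3. Layouts

In this section all graphs are finite, and no metric is involved.

### 3.1. Background: Walls, tangles & the structure theorem

We use walls and tangles as in [DKMW12]. An $m$-wall has $m$ rows, and the big side of a separation $(X,Y)$ in a tangle is $Y$.

**Theorem 3.1** (Robertson and Seymour [RS91]). *For every $M$, every graph with a tangle $\mathcal T$ of sufficiently large order contains an $M$-wall such that $Y\setminus X$ includes a row whenever $(X,Y)\in\mathcal T$ has order less than $M/2$.*

**Theorem 3.2** (Robertson and Seymour [RS03, (3.1)]; see [DKMW12, Theorem 1]). *There is an $\alpha_0=\alpha_0(t)$ with the following property. Let $B_0$ be a graph with no $K_t$ minor, and let $\mathcal T$ be a tangle in $B_0$ whose order is sufficiently large in terms of $t$. Then there is a set $A$ of at most $\alpha_0$ vertices such that $B_0-A$ is an edge-disjoint union $G_0\cup G_1\cup\dots\cup G_n$ as follows.*

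- *$G_0$ is drawn in a surface of Euler genus at most $\alpha_0$.*
- *Each vortex $G_i$, $i\ge1$, meets the other graphs only in its society $V(G_i\cap G_0)$. The society lies on the boundary of a closed disc that is otherwise disjoint from the drawing. These discs have disjoint interiors.*
- *At most $\alpha_0$ vortices are large. They are disjoint, and each has a path-decomposition of adhesion at most $\alpha_0$ whose $j$-th bag contains the $j$-th society vertex around the disc. The other vortices are small: their societies have size at most $3$.*
- *If $(X,Y)\in\mathcal T$ and $A\subseteq X\cap Y$, then no vortex contains $Y\setminus A$.*

The next two lemmas are known; see [RS90] and [GS94] for the arguments. We include short proofs of the forms we need.

**Lemma 3.3.** *Let $v_1,\dots,v_n$ be vertices of a graph, not necessarily distinct. Suppose that for each $i$ at most $m$ vertices separate $\{v_1,\dots,v_i\}$ from $\{v_{i+1},\dots,v_n\}$. Then the graph has a path-decomposition $(X_1,\dots,X_n)$ of adhesion at most $m$ with $v_i\in X_i$.*

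*Proof.* For $i<n$, choose a separation $(A_i,B_i)$ of minimum order with the first set in $A_i$ and the second in $B_i$. Subject to this, minimize $|A_i|-|B_i|$. By submodularity, $(A_i\cap A_{i+1},B_i\cup B_{i+1})$ also has minimum order for $i$. So $A_i\subseteq A_{i+1}$ and $B_i\supseteq B_{i+1}$. Take $X_i:=A_i\cap B_{i-1}$, where $B_0$ and $A_n$ are the whole vertex set. ∎

**Lemma 3.4.** *For every $M$ there is a $\lambda$ with the following property. Let $C_1,\dots,C_\lambda$ be disjoint cycles of a graph drawn in the sphere, each separating the earlier ones from the later ones. Suppose that there are $\lambda$ disjoint $C_1$–$C_\lambda$ paths. Then there is an $M$-wall whose rows extend to disjoint cycles, called rings. Each ring meets the wall only in its row, and separates $C_1$ and the earlier rings from $C_\lambda$ and the later rings.*

*Proof.* Work in a slightly enlarged copy of the annulus between $C_1$ and $C_\lambda$. Pass to a minimal minor that still has $\lambda$ disjoint non-contractible cycles, again called $C_i$, and $\lambda$ disjoint paths from the first to the last. Now each vertex lies on both a cycle and a path, and each edge lies on just one of them. No path edge is a chord of a cycle, since rerouting that cycle would free an edge.

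Suppose that a path has a subpath $xyz$ with $x,z\in C_i$ and $y\in C_{i+1}$, and choose $i$ minimal. This subpath and an arc of $C_i$ bound a disc. If the arc is a single edge, we can reroute the path and free an edge. Otherwise, both path edges at an inner vertex of the arc lead to $C_{i-1}$, contrary to the choice of $i$. So the minor is a cylindrical grid. Discard its first and last cycle and take a cylindrical wall in the rest. Being subcubic, this wall lifts to a subdivision. ∎

### 3.2. Walls in layouts

An *$\alpha$-layout* of a graph $B$ consists of the following data.

- A *drawn set* $P\subseteq V(B)$. The edges in $\partial P$ are *legs*, and their ends outside $P$ are their *outer ends*.
- A closed surface of Euler genus at most $\alpha$, with at most $\alpha$ disjoint closed discs.
- Points $p_1,\dots,p_n$ on the boundaries of these discs, listed disc by disc in cyclic order.
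- A drawing of $B[P]$ and of the legs outside the discs, without crossings. Each leg ends at its own point $p_i$ instead of at its outer end.
- A path-decomposition $(X_1,\dots,X_n)$ of $B-P$ of adhesion at most $\alpha$. If a leg ends at $p_i$, then its outer end lies in $X_i$.

Let $F_i$ consist of $X_i\cap(X_{i-1}\cup X_{i+1})$ and the outer end of the leg at $p_i$, if there is one. The *frame* is $F:=\bigcup_iF_i$. Note that $|F_i|\le2\alpha+1$ and $X_i\cap F=F_i$. A *pocket* is a component of $B-P-F$. Every pocket is a component of $B-F_i$ for some $i$.

**Lemma 3.5.** *For all $\alpha$ and $m$ there is an $M$ such that, in a graph with an $\alpha$-layout, every $M$-wall has an $m$-subwall that avoids the frame.*

*Proof.* Otherwise, for large $M$, there is a large grid minor all of whose branch sets meet $F$. We bound its tree-width.

For a branch set $U$, every component of $B[U\cap P]$ has a leg with its outer end in $U$. In the drawing, contract the component along this leg into the point where the leg ends. Delete the other vertices of $P$. Add a vertex in each disc, adjacent to all the points on that disc, and add the path $p_1\dots p_n$. Call the resulting graph $J$. Apart from the fewer than $\alpha$ edges of this path between different discs, $J$ has Euler genus at most $\alpha$ and is dominated by $\alpha$ vertices. Graphs of bounded genus and bounded diameter have bounded tree-width [Epp00], so the tree-width of $J$ is bounded in terms of $\alpha$.

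Let $T_U:=\{p_i:U\cap F_i\ne\emptyset\}$. This set is connected in $J$, for the following reasons. Each frame vertex lies in consecutive sets $F_i$. A path in $U$ between frame vertices, with no inner vertex in $F$, either stays in one bag or runs through one component of $B[U\cap P]$. In the latter case, the points of its two legs equal or are adjacent to the point into which that component was contracted.

In the same way, $T_U$ and $T_{U'}$ meet or are adjacent whenever $U$ and $U'$ are adjacent. So in a tree-decomposition of $J$ we may replace each $p_i$ by the at most $2\alpha+1$ branch sets that meet $F_i$. This gives a tree-decomposition of the grid of bounded width, a contradiction. ∎

### 3.3. Connected layouts

A layout is *connected* if $B[P]$ is connected and cellularly drawn, no face contains two discs, and a leg ends at every point (unless there are no legs).

**Lemma 3.6.** *For every $\alpha$ there is an $\alpha'\ge\alpha$ with the following property. If $B$ has an $\alpha$-layout and $P_0$ is a component of its drawn set, then $B$ has a connected $\alpha'$-layout with drawn set $P_0$.*

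*Proof.* We may assume that $P_0$ has legs. Keep only the discs, the legs of $P_0$ and a spanning tree of $P_0$. Contract the tree and each disc. We obtain a bipartite multigraph with at most $\alpha+1$ vertices. By Euler's formula, its faces $f$ satisfy
$$\sum_f\big(|f|/2-\chi(f)\big)\le2\alpha,$$
where $|f|$ is the boundary length and $\chi$ is the Euler characteristic. Call $f$ a *digon* if it is a disc with $|f|=2$. Digons contribute $0$ to the sum, and every other face contributes at least $|f|/4$.

A *run* is a sequence of legs in which consecutive legs bound a digon. By the inequality, the legs of $P_0$ split into at most $4\alpha+1$ runs. Each run is an interval of the legs around one face in the cellular drawing of $B[P_0]$ that the layout induces.

Consider any run, maximal or not. Its legs end on an arc of one disc. Every other leg ending on this arc belongs to a component of $B[P]$ drawn in one of its digons, and such components have no legs ending elsewhere. The points on the arc form at most two intervals of indices. The at most four adhesion sets at the ends of these intervals therefore separate, in $B-P_0$, the outer ends of the run from those of all other legs of $P_0$.

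Now take the cellular drawing of $B[P_0]$. Put a disc into each of the at most $4\alpha+1$ faces with legs, and list the legs face by face. Every initial segment of this list is a union of boundedly many runs. So Lemma 3.3 provides the required path-decomposition of $B-P_0$. ∎

## §4. Charts

In this section and the next, $(H,d,\Omega)$ is a fixed sheet. We first fix some constants, all of which depend only on $t$.

Let $\alpha$ be the constant that Lemma 3.6 returns for $\alpha_0+1$. Choose $\lambda$ so that Lemma 3.4 gives a wall large enough for Lemma 3.5 with $\alpha$ and $m=4\alpha+10$. Put
$$L:=\lambda+2,\qquad \mu:=2L+2\alpha,\qquad \kappa:=4\mu+1.$$
Let $M$ be given by Lemma 3.5 for $\kappa$-layouts and $m=100\kappa$. Choose $\beta\ge10\kappa$ so that tangles of order $\beta/3$ are large enough for Theorem 3.1 with this $M$ and for Theorem 3.2. Finally, put $\ell:=2\eta_\beta a=O(a)$.

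A connected subgraph is *long* if its diameter exceeds $\ell$. A vertex $v$ is *inner* if $N^s[v]\subseteq\Omega$.

### 4.1. Anchored walls

For a vertex set $S$, call a vertex *$S$-major* if it lies in a long component of $H-S$. A connected set is *anchored* if its vertices are $S$-major for every $S$ of size at most $\kappa$ that is disjoint from it. Long sets are anchored, and so are connected supersets of anchored sets.

**Lemma 4.1.** *Let $v$ be inner and $|S|\le\beta$.*

1. *If $N^{\rho+\ell}[v]\subseteq\Omega$, then any two $S$-major vertices in $N^\rho[v]$ are joined by a path in $N^{\rho+\ell}[v]\setminus S$.*
2. *Some vertex within distance $O(a)$ of $v$ is $S$-major. If $v$ is $S$-major, then its component of $H-S$ has diameter greater than $q$.*

*Proof.* For the first statement, follow a path in $H-S$ from each of the two vertices until its distance from the start exceeds $\ell/2$. Then apply Lemma 2.3.

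For the second, (S2) gives a path from $v$ to a vertex at distance greater than $s$. For each $\sigma\in\{\ell,q\}$, this path has $\beta+1$ disjoint subpaths of diameter greater than $\sigma$ within distance $O(\sigma)$ of $v$. One of them avoids $S$. Now use the first statement. ∎

Let $\rho$ exceed the bound $O(a)$ in this lemma, and suppose that $N^{\rho+\ell}[v]\subseteq\Omega$. Orient each separation of $H[N^{\rho+\ell}[v]]$ of order less than $\beta/3$, with separator $S$ say, towards the $S$-major vertices of $N^\rho[v]$. This defines a tangle, because a vertex that is major for the union of three separators lies in none of the three small sides. We call it the *major tangle* of the ball.

**Lemma 4.2.** *Within distance $O(a)$ of every inner vertex $v$ there is an $M$-wall $W_v$ whose subwalls with more than $\kappa$ rows are all anchored.*

*Proof.* Apply Theorem 3.1 to the major tangle of a ball of radius $O(a)$. Let $|S|\le\kappa$. After deleting $S$ from the ball, the rows that avoid $S$ lie in one component. By the choice of the wall, this component contains an $S$-major vertex. Every subwall with more than $\kappa$ rows meets such a row. ∎

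### 4.2. Background: Patches & fillings

A *patch* in a graph is a finite connected vertex set $P$, together with a cellular drawing of the graph it induces and of initial segments of its legs $\partial P$. A *corner* is an angle between consecutive edges at a vertex of $P$, where legs count as edges. A face is *special* if it contains a leg.

Each side of an edge inside $P$ *pairs* a corner at one end with a corner at the other. A patch is determined by the cyclic orders at its vertices, up to reversal, and by these pairings. Any such data define a patch. The drawn set of a connected layout is a patch, and so is every connected subset of a patch.

A *filling* of an edge set $Q$ is a map from the corners to $\mathbb F_2$ that agrees on paired corners and that changes across an edge at a vertex exactly when this edge lies in $Q$. We use the following standard facts.

- Fillings add, and the only fillings of the empty set are the two constants.
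- A filling of $Q$ is constant at each vertex not incident with $Q$. Along a face it changes only at legs in $Q$.
- If all cycles of a connected subgraph on vertices of $P$ have fillings, then this subgraph inherits a drawing in the sphere. A filling of one of its cycles takes different values on the two sides of that cycle.

A *strand* is a cycle in $P$, or a path in $P$ extended at its ends by two distinct legs. The edges of any cycle that are incident with $P$ split into strands. In a connected $\alpha$-layout, a strand defines a class in the first $\mathbb F_2$-homology group of the surface relative to the discs. There are at most $2^{2\alpha}$ classes, and the sum of two strands in the same class has a filling.

### 4.3. Charts exist

A *chart* $E$ consists of a finite subgraph $B\subseteq H$, a connected $\alpha$-layout of $B$ with drawn set $P$, and a set $D$ of inner vertices, its *domain*. We require the following, where $\gamma=O(1)$ is fixed in the next proof.

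- **(C1)** $B$ contains all edges of $H$ at vertices of $D$, and no pocket that meets $D$ is long.
- **(C2)** Every special face is incident with a vertex outside $D$.
- **(C3)** For $a\le\sigma\le q$, every cycle $O$ in $H[D]$ of diameter at most $\sigma$ has a filling that vanishes outside $N^{\gamma\sigma}[O]$.

**Proposition 4.3.** *If $N^{2R}[v]\subseteq\Omega$, then there is a chart whose domain contains $N^{R/2}[v]$ except for $O(1)$ balls of radius $O(q)$.*

*Proof.* **A first layout.** By (S4), Theorem 3.2 applies to $B_0:=H[N^R[v]]$ and its major tangle. Call the vertices of $N^{3R/4}[v]\setminus N^{3\ell}[A]$ *safe*.

Let $|S|\le\kappa$, and let $Y$ be a component of $B_0-A-S$ such that $Y\cup S$ lies in a vortex. Suppose that $Y$ contains or is adjacent to a safe vertex. Then $Y$ is not long, since otherwise $Y\cup S\cup A$ would be a big side of the tangle. It follows that $Y$ has no neighbor in $A$ or outside $B_0$. Thus
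$$Y\text{ is a component of }H-S\text{ and is not long.}\tag{2}$$

In each small vortex, consider the components left after deleting the society. By (2) and (S3), those that contain or are adjacent to a safe vertex have at most one vertex in total. Delete the other components, and draw the rest of the vortex in its disc. Let $B$ be the resulting subgraph of $B_0-A$. It contains all edges of $H$ at safe vertices.

Subdivide every drawn edge between two society vertices of large vortices. This subdivision of $B$ has an $(\alpha_0+1)$-layout whose drawn set consists of the vertices outside the large vortices. Indeed, after the bag $X_j$ of each society vertex $x_j$ we may insert one or more bags $(X_j\cap X_{j+1})\cup\{x_j\}$, and spread the legs at $x_j$ over their points. All society vertices of large vortices then lie in the frame, so (2) applies to pockets with a safe vertex.

Choose $u\in N^s[v]$ at distance greater than $q$ from $A$. By Lemma 3.5, an anchored subwall $W$ of $W_u$ avoids the frame. By (2) it is not in a pocket, so it lies in a component $P$ of the drawn set. Apply Lemma 3.6 to $P$. The subdividing vertices are neither in $P$ nor adjacent to it, so we can undo the subdivisions by contraction. We obtain a connected $\alpha$-layout of $B$ with drawn set $P\supseteq V(W)$.

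**Pockets.** Let $S$ be contained in $O(1)$ balls of radius $\sigma$, where $a\le\sigma\le q$. Lemma 2.3, applied to $S\cup N^{3\ell}[A]$, yields paths of safe vertices. So for a suitable constant $\gamma$ we have the following.

(∗) Any two connected subgraphs of $B-S$ that meet $N^{2R/3}[v]$ and have diameter greater than $(\gamma-1)\sigma$ lie in one component of $B-S$.

Suppose that a long pocket, a component of $B-F_i$ say, has a vertex $y\in N^{R/2}[v]\setminus N^q[A]$. Then $y$ and the vertices of $W$ are $F_i$-major. By Lemma 4.1, each of them starts a path of safe vertices that avoids $F_i$ and has diameter greater than $b$. By (∗), the pocket contains $W$, a contradiction.

**Fillings.** Let $Q$ be the sum of one or two strands in $N^{R/2}[v]$, each of diameter at most $\sigma$, and let $w$ be a filling of $Q$. We claim that $w$ is constant on the vertices of $P\cap N^{2R/3}[v]$ at distance greater than $\gamma\sigma$ from these strands.

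Give each point $p_i$ the value of $w$ at a corner beside its leg. Consecutive points have the same value, except possibly at a change of disc or at a leg of $Q$. Let $S$ consist of the vertices of the strands and of the $O(1)$ sets $F_i$ at these exceptional places. Give $x\in X_i\setminus S$ the value of $p_i$, and give $x\in P\setminus S$ its value under $w$. This is well defined and constant on the components of $B-S$. As $P$ is connected, each vertex in the claim starts a path in $P\setminus S$ of diameter greater than $(\gamma-1)\sigma$. So the claim follows from (∗).

Among the strands in $N^{R/2}[v]$ of diameter at most $q$, choose one representative of each homology class that occurs. Also choose one vertex on each special face. Obtain $D$ from $N^{R/2}[v]$ by deleting everything within distance $3\gamma q$ of $A$, of the representatives, or of the chosen vertices. Then (C1) and (C2) hold.

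Let $Q$ be a strand in $D$ of diameter at most $\sigma$, and let $Q'$ represent its class. By the claim, $Q+Q'$ has a filling that vanishes in $N^{2R/3}[v]$ at distance greater than $\gamma q$ from both strands. Resetting it to $0$ outside $N^{\gamma q}[Q]$ gives a filling of $Q$. A second application of the claim gives a filling of $Q$ that vanishes outside $N^{\gamma\sigma}[Q]$. Summing over the strands of a cycle proves (C3). ∎

### 4.4. Depth & half-cuts

Fix a chart $E$, and let $\operatorname{rad}_E(x)$ be the distance from $x$ to $V(H)\setminus D$.

Suppose that $\operatorname{rad}_E(v)\ge s/8$. By (C1), a pocket that meets $W_v$ is a component of some $H-F_i$ and is not long. So it contains no anchored set. Lemma 3.5 now gives:
$$\text{some }100\kappa\text{-subwall of }W_v\text{ lies in }P.\tag{3}$$

Call a cycle *local* if it has diameter at most $q$ and $\operatorname{rad}_E\ge s/4$ on it. By (3), $P$ has vertices at distance greater than $s/20$ from any local cycle $O$. Hence the filling of $O$ in (C3) is unique. We write $w_c(O)$ for its value at a corner $c$, and $w_x(O)$ for its value at a vertex $x\in P$ not on $O$. For short cycles that are not local we put $w_c(O):=0$.

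Let $C$ be a local cycle in $P$. Its *inside* is the set $\operatorname{in}(C)$ of all $x\in P\setminus V(C)$ with $w_x(C)=1$. By (C2), the filling of $C$ vanishes on all special faces. So no inside vertex has a leg, and $\operatorname{in}(C)$ is a union of components of $H-C$. Two disjoint local cycles cannot each lie inside the other, as a path to their union from a distant vertex shows.

A *hole* is a face that is special or has diameter greater than $b$. The *depth* of $x\in P$ is the least $j$ for which there is a sequence $x_1,\dots,x_j=x$ such that $x_1$ is on a hole and consecutive vertices share a face. It is infinite if there is no such sequence. Vertices outside $P$ have depth $0$. In a shortest sequence, $x_i$ has depth $i$ and $d(x_i,x_{i+1})\le b$.

A *half-cut* for a corner $c$ is an edge set $\varphi$ such that $\langle\varphi,O\rangle=w_c(O)$ for every short cycle $O$ of $H$. One may think of it as the set of edges crossed by a curve that escapes from $c$ into a hole.

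**Lemma 4.4.** *Let $c$ be a corner at $x\in P$.*

1. *If $\operatorname{rad}_E(x)\ge s/2$ and $c$ lies in a special face, then there is an edge set $\psi$, covered by at most $2\alpha$ vertices outside $P$, with $\langle\psi,O\rangle=w_c(O)$ for all local cycles $O$.*
2. *Suppose that $\operatorname{rad}_E(x)\ge s$ and that $x$ has depth $j\le2L$, witnessed by $x_1,\dots,x_j$. Then $c$ has a half-cut covered by $x_1,\dots,x_j$ and at most $2\alpha$ vertices of depth $0$ in $N^b[x_1]$.*

*Proof.* For the first statement, (C2) gives a corner $c'$ of the same face at a vertex outside $D$. Then $w_{c'}(O)=0$. Along one of the two ways around the face from $c$ to $c'$, the set $\Lambda$ of legs passed ends at an interval $p_i,\dots,p_{i'}$ of points, possibly empty. Hence $w_c(O)=\langle\Lambda,O\rangle$. Put
$$\psi:=\Lambda+\partial_B(X_i\cup\dots\cup X_{i'}).$$
The cut contributes nothing on cycles of $B$. The legs in $\Lambda$ cancel, so $\psi$ is covered by the two adhesion sets at the ends of the interval.

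For the second statement, let $c_1$ be a corner at $x_1$ in a hole. We can move from $c_1$ to $c$ along non-special faces and across edges at $x_1,\dots,x_j$. So it suffices to find a suitable half-cut for $c_1$.

If the hole is not special, then the filling of a short cycle is constant on it. It vanishes there because the hole has diameter greater than $b$. So the empty set is a half-cut.

Otherwise take $\psi$ from the first statement. Choose $\rho$ with $\gamma a\le\rho=O(a)$ such that no covering vertex has its distance from $x_1$ in $(\rho,\rho+a]$. Let $\varphi$ consist of the edges of $\psi$ at covering vertices in $N^\rho[x_1]$. A short cycle that meets this ball has the same intersection with $\varphi$ as with $\psi$. Every other short cycle avoids $\varphi$, and its filling vanishes at $c_1$. ∎

### 4.5. Charts agree at large depth

Two charts $E$ and $E'$ *agree* on a connected set $Y$ if both drawn sets contain $Y$, they induce the same patch on $Y$, and $w_c(O)=w'_c(O)$ for all corners $c$ at $Y$ and all short cycles $O$. Here and below, primes refer to $E'$.

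**Lemma 4.5.** *Let $E$ and $E'$ be charts, and let $Y$ be a connected set with $b/4\le\operatorname{diam}Y\le3Lb$. Suppose that each of $\operatorname{rad}_E$ and $\operatorname{rad}_{E'}$ is at least $s$ somewhere on $Y$. If all vertices of $Y$ have depth greater than $\lambda$ in $E$, then $E$ and $E'$ agree on $Y$.*

*Proof.* **A wall around $Y$.** Put $Y_0:=Y$. For $1\le i\le\lambda$, let $Y_i$ be the set of vertices on faces of $E$ incident with $Y_{i-1}$. None of these faces is a hole, so $Y_i$ has diameter $O(b)$. The sum of their boundaries is an edge-disjoint union of cycles in $Y_i\setminus Y_{i-1}$, and the indicator function of the faces is a filling of this sum. So one of these cycles, $C_i$ say, has $Y_{i-1}$ inside it.

The graph on $C_\lambda\cup\operatorname{in}(C_\lambda)$ has diameter $O(b)$, so all its cycles are local in both charts. Hence $E$ draws it in the sphere, where the $C_i$ are nested. By (C3), every cycle with $Y$ inside it is long. By Lemma 2.3 and Menger's theorem there are $\lambda$ disjoint $C_1$–$C_\lambda$ paths, and they lie in this graph. Lemma 3.4 gives a wall in which each ring has $Y$ and the earlier rings inside it. In particular, all rings are long.

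**One ring and its inside are drawn in $E'$.** By Lemma 3.5, some subwall $W$ with $4\alpha+10$ rows avoids the frame of $E'$. Suppose that $W$ lies in a pocket, a component of $B'-F'_i$ say. One of the rings through $W$ avoids $F'_i$ and so lies in the pocket, contrary to (C1). Hence $W\subseteq P'$.

The chart $E'$ draws $W$ in the sphere, and therefore in the standard way. Let $x$ and $y$ be vertices on a middle column of $W$, in its second and its last but one row. This column crosses each intermediate row exactly once. So $w'_x(C)\ne w'_y(C)$ for each intermediate ring $C$. Hence there are $z\in\{x,y\}$ and a set $\mathcal C$ of $2\alpha+1$ intermediate rings such that $w'_z(C)=1$ for all $C\in\mathcal C$.

Let $K$ be the component of $H-\bigcup\mathcal C$ that contains $z$. Consider any $u\in K\cap P'$ with $w'_u(C)=1$ for all $C\in\mathcal C$. It lies within distance $O(q)$ of $Y$. It has no leg in $E'$, by Lemma 4.4(1), since $2\alpha$ vertices cannot meet $2\alpha+1$ disjoint cycles. So its neighbors in $K$ also lie in $P'$ and have the same values. By induction, $K\subseteq P'$ and $K$ lies within distance $O(q)$ of $Y$.

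The ring through $y$ has all of $\mathcal C$ inside it. A path to this ring from a vertex at distance about $s$ therefore avoids $\bigcup\mathcal C$. So $z\ne y$, and $z=x$. Thus $K$ contains the ring $C$ through $x$, together with $\operatorname{in}(C)$.

**Uniqueness.** Let $J$ consist of $C$, the component of $H-C$ containing $Y$, and the edges between them. Both charts draw $J$ in the sphere, with $C$ bounding a face. Add a vertex in this face, adjacent to all of $C$. By (S3) the resulting graph is $3$-connected, so by Whitney's theorem the two drawings coincide. As $J$ contains all edges at $Y$, the charts induce the same patch on $Y$.

Finally, for a short cycle $O$, the fillings $w(O)$ and $w'(O)$ differ by a constant on $Y$. Both vanish at some vertex of $Y$, because $\operatorname{diam}Y\ge b/4$. ∎

## §5. Gluing the charts

In this section we prove Theorem 2.1.

### 5.1. Half-cuts give a single vortex

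Let $K$ be a patch in $H$, and suppose that a filling $w(O)$ in $K$ has been chosen for every short cycle $O$ of $H$. Half-cuts are then defined as before. A leg of $K$ is *open* if each of the two corners beside it has a half-cut covered by at most $\mu$ vertices outside $K$.

**Lemma 5.1.** *Let $K$ be as above and anchored. Let $U$ be a finite connected set of inner vertices with $d(U,K)\le b$. Suppose that every leg of $K$ with its outer end in $N^q[U]$ is open. Then $U\subseteq N^b[K]$, and $H[K\cup U]$ has a $2\mu$-layout in the sphere with one disc and no long pockets.*

*Proof.* Write a cycle $C$ in $K$ as a sum of short cycles of $H$. The sum of their fillings is a filling of $C$. Hence $K$ is drawn in the sphere. At a corner beside an open leg, with half-cut $\varphi$, this filling has the value $\langle\varphi,C\rangle=0$, since $\varphi$ has no edge inside $K$. So no cycle in $K$ separates two such corners, and all open legs lie in one face.

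Let $B:=H[K\cup N^q[U]]$, and let $e_1,\dots,e_n$ be the legs of $K$ in $B$, in their order along this face. Let $\varphi_0$ and $\varphi_i$ be the half-cuts for the corners just before $e_1$ and just after $e_i$. Let $\Lambda_i$ be the set of all legs of $K$ in $H$ between these two corners. Then
$$\Lambda_i+\varphi_0+\varphi_i$$
meets every short cycle evenly, and it has no edge inside $K$. So it equals $\partial X$ for some set $X$ disjoint from $K$.

Let $S$ be the set of the at most $2\mu$ vertices covering $\varphi_0\cup\varphi_i$. It covers every edge of $\partial X$ in $H-K$. If the outer end of $e_j$ is not in $S$, then it lies in $X$ exactly when $j\le i$. So $S$ separates the outer ends of $e_1,\dots,e_i$ from those of $e_{i+1},\dots,e_n$ in $B-K$. By Lemma 3.3, $B$ has a $2\mu$-layout in the sphere with one disc and drawn set $K$.

Now let $u\in U$ satisfy $d(u,K)\le2b$. Consider a vertex of $N^b[u]$ in a pocket, a component of $B-F_i$ say. This vertex is not $F_i$-major: otherwise Lemma 4.1 would join it to the anchored set $K$ in $B-F_i$. In particular, $u$ lies in no long pocket, and no anchored subwall of $W_u$ lies in a pocket. By Lemma 3.5, $W_u$ meets $K$, so $d(u,K)\le b$. By induction along $U$, these conclusions hold for all $u\in U$. Restrict the layout to $K\cup U$. ∎

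### 5.2. The interior of a sheet

Call a vertex *regular* if $\operatorname{rad}_E\ge(L+1)s$ at this vertex for some chart $E$. The *interior* $I$ is the set of all vertices $x$ such that
$$\operatorname{depth}_E(x)\ \ge\ \min\{L,\lfloor\operatorname{rad}_E(x)/s\rfloor\}\qquad\text{for every chart }E.$$
The threshold decreases towards the edge of each domain. This will keep our half-cuts away from $I$.

**Lemma 5.2.** *For every regular vertex $u$, the set $I\cap N^b[u]$ contains a path of diameter greater than $b/2$.*

*Proof.* Let $E$ witness that $u$ is regular. By (3), a $100\kappa$-subwall of $W_u$ lies in $P$, and it is drawn in the sphere. It contains two anchored subwalls that are separated by $4L$ disjoint cycles. One of the two, $W$ say, lies inside $2L$ of these cycles. The cycles have diameter $O(a)$, so their fillings vanish on all holes. Every sequence as in the definition of depth that ends in $W$ must therefore meet each of the $2L$ cycles. So all vertices of $W$ have depth at least $2L$.

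Let $K$ be the component containing $W$ of the graph induced by the vertices of depth at least $2L$. It is anchored. Suppose that $\operatorname{diam}K\le b$. Every leg of $K$ leads to a vertex of depth $2L-1$, so it is open by Lemma 4.4(2). Now Lemma 5.1, applied to a path from $K$ to a vertex at distance about $3b$ from $K$, gives a contradiction. So $K$ contains a path $Y_0\subseteq N^b[u]$ of diameter greater than $b/2$.

Define $Y_1,\dots,Y_L$ from $Y_0$ by adding incident faces, as in the proof of Lemma 4.5. The set $Y_L$ has diameter at most $3Lb$, and its vertices have depth at least $L>\lambda$. So every chart $E'$ with $\operatorname{rad}_{E'}\ge s$ somewhere on $Y_0$ agrees with $E$ on $Y_L$. The faces at $Y_{L-1}$ are then the same in both charts, and none of them is a hole. Hence the vertices of $Y_0$ have depth at least $L$ in $E'$. This shows that $Y_0\subseteq I$. ∎

### 5.3. Proof of the theorem on sheets

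*Proof of Theorem 2.1.* Automorphisms map charts to charts, so they preserve regularity. The first statement follows from Proposition 4.3.

For the second, let $U$ be a finite connected set of regular vertices. By Lemma 5.2, the graph induced by $I\cap N^q[U]$ has a component $K$ with $\operatorname{diam}K>b/2$ and $d(U,K)\le b$. In particular, $K$ is anchored.

**$K$ is a patch.** Let $xy$ be an edge with $x\in K$. Follow a path in $K$ from $x$ until its distance from $x$ first exceeds $b/4$, and let $Y$ consist of this path and $y$. Some regular vertex lies within distance $q$ of $x$, so there is a chart $E$ with $\operatorname{rad}_E\ge Ls$ on $Y$. As $K\subseteq I$, the vertices of the path have depth at least $L$ in $E$. So $y$ has depth at least $L-1>\lambda$. By Lemma 4.5,
$$\text{all charts with }\operatorname{rad}\ge s\text{ at }x\text{ or }y\text{ agree on }\{x,y\}.\tag{4}$$
Thus the cyclic order at $x$, the pairing of corners along $xy$, and the values $w_c(O)$ at $x$ do not depend on which of these charts we use. These data make $K$ a patch with a filling for every short cycle of $H$.

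**The legs near $U$ are open.** Let $xy$ be a leg of $K$ whose outer end $y$ lies in $N^q[U]$. Then $y\notin I$. So in some chart $E'$ the vertex $y$ has depth $j<L$, and $\operatorname{rad}_{E'}(y)\ge(j+1)s$. By (4) we have $j\ge1$, and the corners beside the leg at $x$ have the same values as the corners of $E'$ at $y$ with which they are paired.

Lemma 4.4(2), applied in $E'$, gives half-cuts for these corners that are covered by at most $\mu$ vertices. A covering vertex of depth $i\le j$ lies within distance $(j-i)b$ of $y$. So $\operatorname{rad}_{E'}\ge(i+1)s$ at this vertex, and it is not in $I$. Hence the leg is open.

**Conclusion.** By Lemma 5.1, $H[K\cup U]$ has a $2\mu$-layout in the sphere with one disc and no long pockets. Subdivide each leg at its point $p_i$, and make each $F_i$ a clique. Without the pockets, this is a plane graph with one vortex, whose bags are the sets $F_i\cup\{p_i\}$. Each pocket has diameter at most $\ell$ and is attached by a clique-sum along some $F_i$. This proves the second statement.

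By (S4), a pocket together with its set $F_i$ has no $K_{t+\kappa}$ minor. Since clique-sums create no larger complete minors, the last assertion follows. ∎

## §6. Colorings, fat minors and transitive graphs

In this section we prove the consequences stated in the introduction.

*Proof of Theorem 2.* We use the notation of Section 2.3. For a vertex $x$, let $C$ be the smallest thin branch containing it, so that $x\in V_C$. Color $x$ by the parity of its height and by whether it lies in $Z(C)$.

Adjacent vertices of the same color have the same height, so they lie in the same branches. Each monochromatic component therefore lies in one set $V_C\setminus Z(C)$ or in one cluster. In both cases it has no $K_k$ minor. Graphs with no $K_k$ minor have bounded chromatic number. ∎

*Proof of Theorem 3.* Suppose that $G$ has a $3kr$-fat $K_k$ minor. We may take its *members* $B_i$ and $P_{ij}$ to be finite. Consider the decomposition $\mathcal D$ from Section 2.3. An adhesion set $S$ meets at most one $B_i$ and at most one $P_{ij}$. So the sets $B_i$ that avoid $S$ lie in one component of $G-S$. Orient the corresponding edge of the tree towards them. Since the members are finite, there is a node at which all edges point inwards. Let $V$ be its bag.

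For a component $C$ of $G-V$, one component of $G-C$ contains all but at most one of the $B_i$. Let $\bar C$ be its complement. Then $\bar C$ is connected, and $N(\bar C)$ lies in an adhesion set at $V$. No member is contained in $\bar C$. Indeed, every $P_{ij}$ has an end outside $\bar C$, and if $B_i\subseteq\bar C$ then two of the paths would meet $N(\bar C)$.

Any two of the sets $\bar C$ are nested, or disjoint and non-adjacent. Each lies in a maximal one, since every $C'$ with $\bar C'\supseteq\bar C$ meets a fixed finite connected set containing the members and a vertex of $C$. By Lemma 2.2, applied to the complement of $\bar C$, there is a connected set $L_C$ with $N(\bar C)\subseteq L_C\subseteq N^r[N(\bar C)]$.

Whenever a member meets a maximal $\bar C$, replace its intersection with $\bar C$ by $L_C$. Each new member is connected, is contained in $N^r[V]$, and lies within distance $(k+1)r$ of the old one. The new $P_{ij}$ still meets the new $B_i$ and $B_j$, and all other pairs of members remain disjoint. So $G[N^r[V]]$ has a $K_k$ minor, a contradiction.

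The Cayley graph in the second statement is $r$-generated, so it excludes a fat minor. By a theorem of MacManus [Mac24, Theorem A], a finitely presented group with this property has a subgroup of finite index with a planar Cayley graph. ∎

*Proof of Theorem 4.* We check that $G$ itself is a sheet, with $\Omega=V(G)$. Properties (S1), (S3) and (S4) are immediate. By transitivity, every vertex $x$ lies on a geodesic double ray. If $d(x,v)>2\sigma$, then one of its two rays from $x$ avoids $N^\sigma[v]$. So $x$ lies in the unique infinite component of $G-N^\sigma[v]$, which gives (S2).

By Theorem 2.1 some vertex is regular, and by transitivity all vertices are. So $G$ excludes a finite complete minor. By Thomassen's theorem, $G$ is planar. ∎

## §7. Future work

Theorem 1 uses that short cycles generate the cycle space, and it makes no claim about locally minor-free graphs without this property. For those, the decomposition tree should presumably be replaced by a graph, as in [DJKK22], and the plane by a surface.

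**Question 7.1.** Does every $kr$-locally $K_t$-minor-free graph have a graph-decomposition, along sets of diameter $O_t(r)$, that is tree-like on every ball of radius $r$ and whose parts have bounded diameter or are, up to bounded pieces, drawn in surfaces with vortices along their boundary?

The example in Section 1.1 shows that the decomposition in Theorem 1 cannot be avoided once the balls may contain arbitrary graphs with one crossing. For smaller classes it may be unnecessary. The conjecture in [AKK25] on locally series-parallel graphs, which we do not settle, predicts a sharp instance of this.

**Question 7.2.** For which minor-closed classes $\mathcal C$ is there a $k$ such that no $r$-generated graph whose $kr/2$-balls lie in $\mathcal C$ has a $K_k$ minor?
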